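\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\gz}{\mathbb Z}
\newcommand{\tz}{\mathbb T}
\newcommand{\rz}{\mathbb R}
\newcommand{\kz}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bU}{\mathbf U}
\newcommand{\bM}{\mathbf M}
\newcommand{\tU}{\tilde U}
\newcommand{\tM}{\tilde M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\sh}{\sqrt{\hbar}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\LARGE\bf The excitation gap of chaotic Andreev maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
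\end{center}
\bigskip

\begin{abstract}
A chaotic quantum system in contact with a superconductor is expected to have an excitation gap of size $\pi\hbar/2\tau_E$, where $\tau_E$ is the Ehrenfest time. We prove this law, including the constant, for the Andreev map of a kicked rotator with Anosov dynamics and a sharply bounded contact. The relevant Ehrenfest time is set by the smallest Lyapunov exponent among the orbits that avoid the contact. Our main step is to show that the norms of the powers of the associated open quantum map drop from one to zero at this time. This also yields a resonance gap and the exact leading asymptotics of the resolvent norm on the unit circle.
\end{abstract}

\section{Introduction}

An electron that hits a superconductor is reflected as a hole, which retraces the electron's path. In a cavity with a superconducting contact, known as an Andreev billiard, this turns every trajectory from the contact to the contact into a periodic orbit. A trajectory of duration $T$ contributes a level at the distance $\pi\hbar/2T$ from the Fermi energy. A chaotic cavity has arbitrarily long trajectories, so this quantisation rule predicts levels arbitrarily close to the Fermi energy. Random matrix theory, however, predicts a gap \cite{MBFB}. Lodder and Nazarov \cite{LN} proposed that the quantisation rule fails beyond the Ehrenfest time $\tau_E\sim\lambda^{-1}\log(1/\hbar)$, where $\lambda$ is a Lyapunov exponent. In its quantitative form the conjecture states that, in the semiclassical limit at fixed classical dynamics,
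\begin{equation}\label{conj}
E_{\rm gap}\sim\frac{\pi\hbar}{2\tau_E}.
\end{equation}

The dependence of the gap on $\tau_E$ has since been derived from several phenomenological and semiclassical theories \cite{AB,SGB,VL,MA,KWPBR}; see \cite{Bee} for a review. Silvestrov \cite{Sil} argued that fluctuations of the Lyapunov exponent lower the gap, because it is fixed by the longest trajectories that still form a bundle of more than one Planck cell. The standard model for testing these ideas is the Andreev map of Jacquod, Schomerus and Beenakker \cite{JSB}, in which the cavity is replaced by a quantised map of the torus. Since $\tau_E$ grows only logarithmically with the matrix size, simulations have not reached the regime of \eqref{conj}. To our knowledge, even the order of magnitude has not been proved for a deterministic system.

The closest mathematical results concern open chaotic systems. Resonance gaps and logarithmic resolvent bounds were obtained under a pressure condition by Nonnenmacher and Zworski \cite{NZ09}. The fractal uncertainty principle of Bourgain and Dyatlov \cite{BD} removes that condition for hyperbolic surfaces. Corresponding results for open baker's maps are due to Dyatlov and Jin \cite{DJ}, and for open hyperbolic maps in dimension two to Vacossin \cite{Vac1,Vac2}, who builds on the work of Dyatlov, Jin and Nonnenmacher \cite{DJN}. A logarithmic lower bound for the resolvent was given by Bony, Burq and Ramond \cite{BBR}. These results do not settle \eqref{conj}, for two reasons. First, they do not identify the constant in front of the logarithm. Second, the gap theorems for maps use smooth cut-offs, whereas the contact of an Andreev map has sharp edges. These edges diffract, and they may intersect the trapped set.

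In this article we prove \eqref{conj} for Andreev maps built from Anosov kicked rotators, linear or not. The exponent that enters is the smallest one on the trapped set, which confirms Silvestrov's picture. The theorem concerns uniformly hyperbolic maps; it does not cover billiards or the rotator with a purely sinusoidal kick.

The proof uses an escape function that is regularised at a large fixed multiple of the Planck scale, a device going back to \cite{SZ,NZ15}. We let it act as a multiplier on phase space, as in \cite{FT}. It is a rigorous counterpart of the truncated entrance and exit times in \cite{MA}. The fractal uncertainty principle is needed only on a fixed, finite range of scales, where it shows that the escape function decreases on every state at almost the classical rate. Diffraction at the edges contributes a commutator that turns out to be bounded and skew-adjoint, and hence drops out to first order.

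We state the results in Section~\ref{sec:main}. Section~\ref{sec:red} relates the Andreev map to an open map on the line, and Section~\ref{sec:class} contains the classical constructions. The semiclassical estimates are derived in Section~\ref{sec:semi}. They are applied to the powers of the open map in Section~\ref{sec:powers} and to the excitation gap in Section~\ref{sec:gap}. Examples follow in Section~\ref{sec:ex}, and the estimate for the edges is proved in Appendix~\ref{app}.

\section{Setting and main results}
\label{sec:main}

Let $m$ be an integer and let $V\in C^\infty(\rz)$ be real and $1$-periodic. We assume that
\begin{equation}\label{W}
W(x):=\tfrac m2x^2+V(x)\quad\text{satisfies}\quad W''>2 .
\end{equation}
The classical kicked rotator is the area preserving map
\begin{equation}
\kappa(x,\xi):=\bigl(\xi,\,W'(\xi)-x\bigr)
\end{equation}
of $\rz^2$. It descends to the torus $\tz=\rz^2/\gz^2$, where it is an Anosov diffeomorphism. Writing $\kappa^n(\rho)=(x_n,x_{n+1})$, its orbits are the solutions of $x_{n+1}+x_{n-1}=W'(x_n)$. For an invariant probability measure $\mu$ on $\tz$ we denote by $\lambda(\mu)$ the $\mu$-average of the positive Lyapunov exponent.

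Let $N$ be a positive integer such that $mN$ is even, and set $\hbar=1/(2\pi N)$. The quantised map is the symmetric unitary matrix
\begin{equation}\label{U}
U_{jk}:=\frac{\ue^{\ui\vartheta}}{\sqrt N}\exp\Bigl(\pi\ui N\bigl[W(\tfrac jN)+W(\tfrac kN)\bigr]-2\pi\ui\frac{jk}N\Bigr),\qquad j,k=0,\dots,N-1,
\end{equation}
see \cite{HB,BDB} for quantisation on the torus. The phase $\vartheta\in\rz$ fixes the Fermi level.

The contact is a non-empty open arc $I\subset\rz/\gz$, which we identify with a periodic subset of $\rz$. It occupies the strip $S_I:=\{(x,\xi);\ x\in I\}$ in phase space. Let $\Pi$ be the diagonal matrix with entries $\one_I(j/N)$, and let $\Pi^\perp:=1-\Pi$. Following \cite{JSB}, see also \cite[Eq.~(23)]{Bee}, the Andreev map is the unitary operator
\begin{equation}
\mathcal A:=\begin{pmatrix}\Pi^\perp&-\ui\Pi\\-\ui\Pi&\Pi^\perp\end{pmatrix}\begin{pmatrix}U&0\\0&\overline U\end{pmatrix}
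\end{equation}
on $\kz^N\oplus\kz^N$. Its two components describe electrons and holes. The excitation gap, in units of Planck's constant divided by the period of the kicks, is
\begin{equation}
E_N:=\min\bigl\{|E|;\ \ue^{-\ui E}\text{ is an eigenvalue of }\mathcal A\bigr\}.
\end{equation}
We shall compare $\mathcal A$ with the open map
\begin{equation}
M:=\Pi^\perp U ,
\end{equation}
in which the contact is absorbing.

The classical input consists of the two exponents
\begin{equation}
\begin{split}
\lambda_I&:=\inf\bigl\{\lambda(\mu);\ \mu\text{ invariant},\ \mu(S_I)=0\bigr\},\\
\bar\lambda_I&:=\inf\bigl\{\lambda(\mu);\ \mu\text{ ergodic},\ \supp\mu\cap\overline{S_I}=\emptyset\bigr\},
\end{split}
\end{equation}
where $\inf\emptyset=\infty$. They differ only in the treatment of orbits that touch the edges of the contact. By ergodic decomposition, $0<\lambda_I\le\bar\lambda_I\le\lambda_{I'}$ whenever $\overline I\subset I'$. In a family of concentric arcs the two exponents therefore agree at every width where the monotone function $\lambda_I$ is continuous, that is, for all but countably many widths. We call $I$ \emph{regular} if $\lambda_I=\bar\lambda_I<\infty$.

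\begin{theorem}\label{thm:gap}
For every contact $I$, uniformly in $\vartheta$,
\begin{equation}\label{gapbounds}
\frac\pi2\lambda_I\le\liminf_{N\to\infty}E_N\log N\le\limsup_{N\to\infty}E_N\log N\le\frac\pi2\bar\lambda_I .
\end{equation}
If $I$ is regular and $\tau_E:=\lambda_I^{-1}\log N$, then, uniformly in $\vartheta$ and in $|z|=1$,
\begin{equation}\label{gaplaw}
E_N=\frac{\pi}{2\tau_E}\bigl(1+o(1)\bigr),\qquad
\bigl\|(z-M)^{-1}\bigr\|=\frac{2\tau_E}{\pi}\bigl(1+o(1)\bigr).
\end{equation}
\end{theorem}

Behind this lies the fact that some states survive in the open system until $\tau_E$, but none survives much longer.

\begin{theorem}\label{thm:powers}
\begin{itemize}
\item[(i)] For every $0<\lambda<\lambda_I$ there exist $s,C,N_0>0$ such that
\begin{equation}\label{decay}
\|M^n\|\le C\bigl(N\ue^{-\lambda n}\bigr)^s\qquad\text{for all }n\ge0,\ N\ge N_0 .
\end{equation}
In particular, all eigenvalues of $M$ satisfy $|z|\le\ue^{-s\lambda}$.
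\item[(ii)] If $\lambda>\bar\lambda_I$, then $\|M^n\|=1-O(N^{-\infty})$ for $0\le n\le\lambda^{-1}\log N$.
\end{itemize}
\end{theorem}

The only deep result that we use is the fractal uncertainty principle. A set $X\subset\rz$ is called $\nu$-porous on scales $r_1$ to $r_2$ if every interval of length $r\in[r_1,r_2]$ contains an interval of length $\nu r$ that is disjoint from $X$. Let
\begin{equation}
\cF_hf(x):=(2\pi h)^{-1/2}\int_\rz\ue^{-\ui xy/h}f(y)\,\ud y .
\end{equation}
The following form of the theorem of \cite{BD}, which allows unbounded sets, is \cite[Proposition~2.9]{DJN}.

\begin{theorem}[\cite{BD,DJN}]\label{thm:fup}
For every $\nu\in(0,1)$ there exist $\beta,C>0$ such that $\|\one_X\cF_h\one_Y\|_{L^2\to L^2}\le Ch^\beta$ for all $0<h\le1$ and all measurable $X,Y\subset\rz$ that are $\nu$-porous on scales $h$ to $1$.
\end{theorem}

Below, $C$ and $c$ denote positive constants that are independent of $\hbar$, and $A\asymp B$ means $cB\le A\le CB$.

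\section{Reduction to an open map on the line}
\label{sec:red}

We first express the gap through two quadratic forms on $\kz^N$,
\begin{equation}\label{qforms}
\begin{split}
q_+(u)&:=\|\Pi^\perp(1-U)u\|^2+2\|\Pi Uu\|^2=\|(1-M^*)u\|^2+\|\Pi Uu\|^2,\\
q_-(u)&:=\|\Pi^\perp(1-U)u\|^2+2\|\Pi u\|^2=\|(1-M)u\|^2+\|\Pi u\|^2 .
\end{split}
\end{equation}
The second expressions follow by splitting $(\Pi^\perp-U)u$ and $(1-M)u$ according to $\Pi^\perp$ and $\Pi$.

\begin{lemma}\label{lem:var}
One has
\begin{equation}
4\sin^2\frac{E_N}2=\min_{\|u\|=1}\min\{q_+(u),q_-(u)\}\ \ge\ \min_{\|u\|=1}\|(1-M)u\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $U$ is symmetric, $\overline U=U^{-1}$. Hence $\mathcal A=R_1R_2$ with the hermitian involutions
\[
R_1=\begin{pmatrix}\Pi&-\ui\Pi^\perp\\\ui\Pi^\perp&-\Pi\end{pmatrix},\qquad
R_2=\begin{pmatrix}0&-\ui U^{-1}\\\ui U&0\end{pmatrix}.
\]
The operator $(1-\mathcal A)^*(1-\mathcal A)=(R_1-R_2)^2$ has the lowest eigenvalue $4\sin^2(E_N/2)$ and commutes with $R_2$. The eigenspace of $R_2$ with eigenvalue $\pm1$ consists of the vectors $\Psi=2^{-1/2}(u,\pm\ui Uu)$. For these, $\|\Psi\|=\|u\|$ and $\|(R_1\mp1)\Psi\|^2=q_\pm(u)$, which proves the equality. The inequality follows from \eqref{qforms}, because $1-M$ and $1-M^*$ have the same singular values.
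\end{proof}

Let $F$ be the discrete Fourier transform and $D:=\diag(\ue^{\ui W(j/N)/\hbar})$. Then $U$ is conjugate to $\ue^{\ui\vartheta}DF$ by a diagonal unitary matrix, which commutes with $\Pi$. Moreover, $\|M^n\|$ does not depend on $\vartheta$. Until the end of Section~\ref{sec:powers} we may therefore take $U=DF$.

The counterparts of $U$ and $M$ on $L^2(\rz)$ are
\begin{equation}
\bU:=\ue^{\ui W/\hbar}\cF_\hbar,\qquad \bM:=\chi\bU .
\end{equation}
Here $\chi:\rz\to[0,1]$ is the $1$-periodic function that equals $1-\one_I$ on $N^{-1}\gz$ and is linear in between. For continuous, rapidly decaying $f$ we define $\Sigma f\in\kz^N$ by
\begin{equation}
(\Sigma f)_j:=N^{-1/2}\sum_{n\in\gz}f\bigl(\tfrac jN+n\bigr).
\end{equation}
On Schwartz functions, Poisson summation gives $\Sigma\cF_\hbar=F\Sigma$. Since $mN$ is even, $\ue^{\ui W/\hbar}$ is $1$-periodic on $N^{-1}\gz$. Thus
\begin{equation}\label{intertwine}
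\Sigma\bU=U\Sigma .
\end{equation}
The phase space translation by $\rho=(x,\xi)$ is $T_\rho f(y):=\ue^{\ui\xi(y-x/2)/\hbar}f(y-x)$.

\begin{lemma}\label{lem:line}
For all $n\ge0$ one has $\|M^n\|\le\|\bM^n\|$.
\end{lemma}
\begin{proof}
We use the Zak transform $Z_\theta:=\Sigma T_{-\theta/N}$, $\theta\in\rz^2$. By Parseval's identity in $\theta_2$, the map $f\mapsto(Z_\theta f)_\theta$ extends to a unitary operator from $L^2(\rz)$ onto $L^2([-\frac12,\frac12]^2;\kz^N)$. Furthermore, $\|Z_\theta f\|$ is $\gz^2$-periodic in $\theta$.

Let $\bU_0$, $U_0$ and $\Gamma\in{\rm SL}(2,\gz)$ be the versions of $\bU$, $U$ and $\kappa$ with $V=0$. Then $\bU_0T_\rho=T_{\Gamma\rho}\bU_0$, and $\bM=v\bU_0$ with the continuous periodic function $v=\chi\ue^{\ui V/\hbar}$. Together with \eqref{intertwine} this gives
\[
Z_\theta\bM f=M_\theta Z_{\Gamma^{-1}\theta}f,\qquad M_\theta:=\diag\bigl(v(\tfrac{j+\theta_1}N)\bigr)U_0 ,
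\]
first for Schwartz functions and then, for almost every $\theta$, for all $f\in L^2(\rz)$. The matrix $M_\theta$ is continuous in $\theta$, and $M_0=M$. Given $\psi\in\kz^N$, choose $f$ such that, on $[-\frac12,\frac12]^2$, $Z_\theta f$ equals $\psi$ for $|\theta|<r$ and vanishes otherwise. As $\Gamma$ preserves area, $\|\bM^nf\|/\|f\|\to\|M^n\psi\|/\|\psi\|$ when $r\to0$.
\end{proof}

\section{Classical escape functions}
\label{sec:class}

Define $\lambda_0>0$ by $2\cosh\lambda_0=\min W''$. The differential $\ud\kappa(x,\xi)$ maps the vector $(1,\sigma)$ to $\sigma\cdot(1,W''(\xi)-1/\sigma)$, and so preserves the cone of slopes $[\ue^{\lambda_0},\max W'']$. The unstable direction is spanned by $X^u=(1,\sigma^u)$ with $\sigma^u$ in this interval. The involution $\tau(x,\xi):=(\xi,x)$ satisfies $\tau\kappa\tau=\kappa^{-1}$. Hence the stable direction is spanned by $X^s=(1,\sigma^s)$, where $\sigma^s=1/(\sigma^u\circ\tau)\le\ue^{-\lambda_0}$. All stable and unstable leaves are graphs over the $x$-axis, and
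\begin{equation}\label{split}
\ud\kappa\,X^u=\sigma^u\,X^u\circ\kappa,\qquad \ud\kappa\,X^s=\sigma^s\,X^s\circ\kappa .
\end{equation}
The functions $\sigma^u$ and $\sigma^s$ are of class $C^1$, as for every smooth area preserving Anosov map of $\tz$ \cite[Section~19.1]{KH}. Preservation of area implies
\[
\lambda(\mu)=\int\log\sigma^u\,\ud\mu=-\int\log\sigma^s\,\ud\mu .
\]

In this section and the next we fix $0<\lambda<\lambda_I$. We first make the contraction rate at least $\lambda$ at every point outside the contact.

\begin{lemma}\label{lem:adapt}
There exist a smooth periodic function $\varphi\ge0$, $\varphi\not\equiv0$, with support in $I$, and a function $u\in C^1(\tz)$, such that $a:=-\log\sigma^s+u\circ\kappa-u$ satisfies
\begin{equation}
a\ge\lambda\quad\text{on}\quad\Omega:=\{(x,\xi);\ \varphi(\xi)=0\}.
\end{equation}
\end{lemma}
\begin{proof}
Choose non-zero smooth periodic functions $0\le\varphi_1\le\varphi_2\le\dots$, supported in $I$, that tend to infinity at every point of $I$. Set $f_k:=-\log\sigma^s+\varphi_k(\xi)$. The sets of invariant probability measures with $\int f_k\,\ud\mu\le\lambda$ are compact and decrease with $k$. A measure in their intersection would have $\lambda(\mu)\le\lambda$ and would vanish on $\{\xi\in I\}=\kappa^{-1}S_I$, contradicting $\lambda<\lambda_I$. So one of these sets is empty, and we put $\varphi=\varphi_k$, $f=f_k$ for this $k$.

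There exists $n$ such that $\frac1n\sum_{j=0}^{n-1}f\circ\kappa^j>\lambda$ everywhere, since otherwise a limit of empirical measures would satisfy $\int f\,\ud\mu\le\lambda$. This average equals $f+u\circ\kappa-u$ with $u=\sum_{j=0}^{n-1}\frac{n-1-j}{n}f\circ\kappa^j$.
\end{proof}

With $a_n:=\sum_{j=1}^na\circ\kappa^{-j}$ we define the periodic functions
\begin{equation}
w_+(\rho):=\sup_{n\ge0}\ \varphi\bigl(x_{-n}(\rho)\bigr)\,\ue^{-a_n(\rho)},\qquad w_-:=w_+\circ\tau .
\end{equation}
They serve as distances to the sets of points whose past, respectively future, avoids $\{\varphi(x)>0\}$.

\begin{lemma}\label{lem:w}
The functions $w_\pm$ are bounded and Lipschitz continuous. There exist $\nu,\alpha_0\in(0,1)$ such that the following holds.
\begin{itemize}
\item[(i)] On $\Omega$ one has $w_+\circ\kappa=\ue^{-a}w_+$ and $w_-\circ\kappa=\ue^{a'}w_-$, where $a':=a\circ\tau\kappa\ge\lambda$.
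\item[(ii)] Every horizontal or vertical segment $\gamma$ of length $r\le1$ contains a point $\rho_1$ such that $w_+\ge\nu r$ on the unstable leaf of $\rho_1$, up to the horizontal distance $\nu$ from $\rho_1$.
\item[(iii)] For such segments and $0\le\alpha\le\alpha_0$ one has $\int_\gamma w_\pm^{-\alpha}\le Cr^{1-\alpha}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{split} and the definition of $a$,
\[
\ue^{a_n(\rho)}\asymp\prod_{j=1}^n\sigma^s(\kappa^{-j}\rho)^{-1}\asymp\|\ud\kappa^{-n}(\rho)\| .
\]
These quantities grow at least geometrically in $n$, so that
\begin{equation}\label{distort}
|\nabla x_{-n}|+|\nabla a_n|\le C\ue^{a_n}
\end{equation}
uniformly in $n$. All terms in the definition of $w_+$ are therefore uniformly bounded and have uniformly bounded gradients.

(i) The definition gives $w_+(\kappa\rho)=\max\{\varphi(\xi),\ue^{-a(\rho)}w_+(\rho)\}$, which proves the first identity. If $\rho\in\Omega$, then $\rho':=\tau\kappa\rho$ has the same second coordinate as $\rho$, and so lies in $\Omega$. Since $\kappa\rho'=\tau\rho$, the second identity is the first one evaluated at $\rho'$.

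(ii) A horizontal or vertical unit vector has the form $c_sX^s+c_uX^u$ with $|c_u|\le|c_s|\asymp1$. By \eqref{split}, for $n\ge1$ the derivative of $x_{-n}$ along $\gamma$ thus has a fixed sign and modulus $\asymp\ue^{a_n}$. Let $n\ge1$ be the first index for which the interval $x_{-n}(\gamma)$ has length at least one. This length is at most $C$, hence $\int_\gamma\ue^{a_n}\le C$. By \eqref{distort} the oscillation of $a_n$ on $\gamma$ is bounded, and so $\ue^{a_n}\le C/r$ on $\gamma$.

Choose $\rho_1\in\gamma$ such that $\varphi(x_{-n}(\rho_1))=\max\varphi$. Unstable leaves contract under $\kappa^{-1}$. Along them, $x_{-n}$ and $a_n$ are therefore Lipschitz functions of $x$, uniformly in $n$. This gives the claim for small $\nu$.

(iii) By (ii) and Lipschitz continuity there is an integer $q\ge2$ with the following property: if $\gamma$ is divided into $q$ equal parts, then $w_+\ge\nu r/2$ on one of them. Repeating this on the remaining parts shows that $w_+\ge\frac\nu2rq^{-k}$ outside a subset of length $r(1-1/q)^{k+1}$, for every $k\ge0$. The bound for $w_+$ follows if $q^{\alpha_0}(1-1/q)<1$. The bound for $w_-$ follows because $\tau$ exchanges horizontal and vertical segments.
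\end{proof}

For a parameter $R\ge1$, and $\hbar\le R^{-2}$, we now define the escape function
\begin{equation}\label{g}
g:=\log d_+-\log d_-,\qquad d_\pm:=\max\{w_\pm,R\sh\}.
\end{equation}
With constants that do not depend on $R$, it satisfies
\begin{equation}\label{gbounds}
\sup g-\inf g\le\log\frac1\hbar+C,\qquad
|g(\rho)-g(\rho')|\le2\log\Bigl(1+\frac{C|\rho-\rho'|}{R\sh}\Bigr).
\end{equation}
By Lemma~\ref{lem:w}(i), its increment $b:=(g\circ\kappa-g)\one_\Omega$ obeys
\begin{equation}\label{b}
-C\le b\le-\lambda\,\one_\Omega\,\bigl(2-\one_{Z_+}-\one_{Z_-}\bigr),\qquad
Z_\pm:=\{w_\pm\le\ue^\lambda R\sh\}.
\end{equation}
Thus $g$ decreases at least at the rate $\lambda$ along orbits in $\Omega$, except on $Z_+\cap Z_-$.

\section{Semiclassical estimates in phase space}
\label{sec:semi}

\subsection{Coherent states}

Let $\Lambda f(y):=\hbar^{-1/4}f(y/\sh)$, and let $e_\rho:=T_\rho\Lambda e$ with $e(y)=\pi^{-1/4}\ue^{-y^2/2}$. The transform $\cB f(\rho):=\langle e_\rho,f\rangle$ is an isometry from $L^2(\rz)$ into $L^2(\rz^2,\ud\rho/2\pi\hbar)$; see \cite{Fol} for this and for metaplectic operators. We set
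\begin{equation}
\tU:=\cB\bU\cB^*,\qquad\tilde\chi:=\cB\chi\cB^*,\qquad\tM:=\tilde\chi\tU .
\end{equation}
These are contractions, $0\le\tilde\chi\le1$, and $\|\tM^n\|=\|\bM^n\|$. The operator $\tU^t=\cB\bU^t\cB^*$ has the integral kernel $\langle e_\rho,\bU^te_{\rho'}\rangle$.

If $\ell$ is a non-zero linear form on $\rz^2$ with Weyl quantisation $\hat\ell$, and $E\subset\rz$, then
\begin{equation}\label{toep}
\cB^*\one_{\ell^{-1}(E)}\cB=(\one_E*G_\ell)(\hat\ell),
\end{equation}
where $G_\ell$ is the centred Gaussian density of variance $\hbar|\ell|^2/2$. For $\ell(x,\xi)=x$ this is Plancherel's identity in $\xi$, and the general case follows by rotation.

The next statement is the standard propagation of coherent states for a fixed time.

\begin{lemma}\label{lem:coh}
Fix $t\in\gz$. Let $\hat A$ be a metaplectic operator, with Planck's constant equal to one, that quantises $A=\ud\kappa^t(\rho)$. Then, up to a phase factor that is independent of $f$,
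\begin{equation}
\bU^tT_\rho\Lambda f=T_{\kappa^t\rho}\Lambda\bigl(\hat Af+O(\sh)\bigr).
\end{equation}
The remainder estimate holds in every Schwartz seminorm, uniformly for $\rho\in\rz^2$ and for $f$ in bounded sets of Schwartz functions. In particular, for every $k$,
\begin{equation}\label{kernelU}
|\langle e_\rho,\bU^te_{\rho'}\rangle|\le C_{t,k}\bigl(1+|\rho-\kappa^t\rho'|/\sh\bigr)^{-k}.
\end{equation}
\end{lemma}
\begin{proof}
Up to phase factors,
\[
\cF_\hbar T_{(x,\xi)}\Lambda=T_{(\xi,-x)}\Lambda\cF_1,\qquad
\ue^{\ui W/\hbar}T_{(x,\xi)}\Lambda=T_{(x,\xi+W'(x))}\Lambda\,\ue^{\ui Q},
\]
where $Q(y)=\hbar^{-1}\bigl[W(x+\sh y)-W(x)-\sh W'(x)y\bigr]$. All derivatives of $W$ of order at least two are bounded. Hence $Q(y)-\frac12W''(x)y^2$ and each of its derivatives is $O(\sh(1+|y|)^3)$. This proves the claim for $t=\pm1$, and the general case follows by iteration. The estimate \eqref{kernelU} expresses the rapid decay of the Bargmann transform of a Schwartz function.
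\end{proof}

\subsection{Conjugation with the escape function}

\begin{prop}\label{prop:conj}
There exist $s_0,C>0$, independent of $R$, such that for $\hbar<\hbar_0(R)$
\begin{equation}\label{conjbound}
\|\ue^{sg}\tM\ue^{-sg}\|\le C\qquad\text{for all }s\in\kz,\ |s|\le s_0 .
\end{equation}
Moreover, $\|[g,\tilde\chi]\|\le C$, and in operator norm
\begin{equation}\label{comm}
\tM=\tM\one_\Omega+O(\hbar^\infty),\qquad
[g,\tM]=[g,\tilde\chi]\,\tU\one_\Omega+\tM b+O(1/R).
\end{equation}
\end{prop}
\begin{proof}
Let $S$ be the strip over a closed neighbourhood of $\supp\varphi$ that is contained in $I$. By \eqref{toep}, $\|\tilde\chi\one_S\|=O(\hbar^\infty)$. The map $\kappa$ sends $\rz^2\setminus\Omega$ into the strip over $\supp\varphi$. Therefore \eqref{kernelU} and Schur's test give $\|(1-\one_S)\tU(1-\one_\Omega)\|=O(\hbar^\infty)$. This proves the first relation in \eqref{comm}. By \eqref{gbounds}, its remainder is still $O(\hbar^\infty)$ after commutation with $g$ or conjugation with $\ue^{sg}$, $|s|\le1$.

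For $\rho'\in\Omega$ we write
\[
g(\rho)-g(\rho')=b(\rho')+\bigl(g(\rho)-g(\kappa\rho')\bigr).
\]
From \eqref{gbounds}, \eqref{b}, \eqref{kernelU} and Schur's test we obtain
\[
\|\ue^{sg}\tU\one_\Omega\ue^{-sg}\|\le C\quad(|s|\le1),\qquad[g,\tU\one_\Omega]=\tU b+O(1/R).
\]
In Appendix~\ref{app} we show that $\|\ue^{sg}\tilde\chi\ue^{-sg}\|\le C$ for complex $|s|\le s_0$. Cauchy's estimate at $s=0$ then bounds $[g,\tilde\chi]$. The remaining claims follow from the factorisation $\tM\one_\Omega=\tilde\chi\cdot\tU\one_\Omega$.
\end{proof}

\subsection{Uncertainty near the trapped set}

It remains to control the set $Z_+\cap Z_-$, on which \eqref{b} gives no decrease. We show that a state cannot be concentrated on $Z_+$ at one time and on $Z_-$ a fixed, large number of steps later.

\begin{prop}\label{prop:fup}
For every $R\ge1$ and $\varepsilon>0$ there exists $t\ge1$ such that, for all sufficiently small $\hbar$,
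\begin{equation}\label{fup1}
\|\one_{Z_-}\tU^t\one_{Z_+}\|\le\varepsilon .
\end{equation}
Consequently, every $\Phi\in L^2(\rz^2,\ud\rho/2\pi\hbar)$ satisfies
\begin{equation}\label{fup2}
\|\one_{Z_+}\Phi\|^2+\|\one_{Z_-}\tU^t\Phi\|^2\le(1+\varepsilon)\|\Phi\|^2 .
\end{equation}
\end{prop}
\begin{proof}
We use three parameters $R_1\ge\ue^\lambda R$, $t$ and $L$. They will be fixed in this order, before $\hbar$ is taken small.

\emph{Localisation.} Tile $\rz^2$ by squares $Q$ of side $L\sh$, and let $Q^*$ be the concentric square of side $3L\sh$. By \eqref{kernelU} and Schur's test,
\[
\tU^t=\sum_Q\one_{\kappa^tQ^*}\tU^t\one_Q+O_t(1/L).
\]
Almost every point lies in nine of the sets $\kappa^tQ^*$. Hence
\begin{equation}\label{loc}
\|\one_{Z_-}\tU^t\one_{Z_+}\|\le3\sup_Q\|\one_{Z_-\cap\kappa^tQ^*}\tU^t\one_{Z_+\cap Q}\|+O_t(1/L).
\end{equation}
Let $\rho_0$ be the centre of $Q$, let $A:=\ud\kappa^t(\rho_0)$, and define
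\[
Y_+:=\{\zeta;\ \rho_0+\sh\zeta\in Z_+\cap Q\},\qquad
Y_-:=\{\zeta;\ \kappa^t\rho_0+\sh\zeta\in Z_-\cap\kappa^tQ^*\}.
\]
These sets lie in a disc whose radius depends only on $t$ and $L$. Let $\cB_1$ be the Bargmann transform with Planck's constant equal to one. By Lemma~\ref{lem:coh}, the rescaled kernel of $\tU^t$ on $Y_-\times Y_+$ agrees with that of $\cB_1\hat A\cB_1^*$, up to a phase factor in each variable and an error $O_{t,L}(\sh)$. The norm on the right-hand side of \eqref{loc} is therefore at most
\begin{equation}\label{model}
\|\one_{Y_-}\cB_1\hat A\cB_1^*\one_{Y_+}\|+O_{t,L}(\sh).
\end{equation}

\emph{Porosity.} Consider the linear forms
\[
\ell_+(\zeta):=\zeta_1-\zeta_2/\sigma^u(\rho_0),\qquad\ell_-(\zeta):=\zeta_2-\sigma^s(\kappa^t\rho_0)\,\zeta_1,
\]
and let $X_\pm$ be the open $R_1$-neighbourhood of $\ell_\pm(Y_\pm)$. We claim that, for small $\hbar$, these sets are $\nu_1$-porous on all scales $r\ge r_0:=C_1R_1$. Here $\nu_1$ and $C_1$ do not depend on $R_1,t,L$ or $Q$.

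We have $\ell_+(Y_+)\subset[-L_1,L_1]$ with $L_1=L_1(t,L)$. Let $J$ be an interval of length $r\ge r_0$. If $J\not\subset[-3L_1,3L_1]$, then a subinterval of length $r/3$ misses $\ell_+(Y_+)$. Otherwise we apply Lemma~\ref{lem:w}(ii) to the horizontal segment $\rho_0+\sh(J\times\{0\})$, and obtain a point $\rho_1=\rho_0+\sh(y_1,0)$ with $y_1\in J$. On the scale considered, the unstable leaf of $\rho_1$ deviates from the line of slope $\sigma^u(\rho_0)$ through $\rho_1$ by $O_{t,L}(\hbar)$, because $\sigma^u$ is Lipschitz continuous. For $\zeta\in Y_+$, the distance of $\rho_0+\sh\zeta$ from this leaf is thus at most $\sh|\ell_+(\zeta)-y_1|+O_{t,L}(\hbar)$. Since $w_+$ is Lipschitz continuous,
\[
R_1\sh\ge w_+(\rho_0+\sh\zeta)\ge\nu r\sh-C\sh\,|\ell_+(\zeta)-y_1|-O_{t,L}(\hbar).
\]
If $C_1$ is large, this forces $|\ell_+(\zeta)-y_1|\ge cr$. In both cases $J$ contains an interval of length $cr$ that misses $\ell_+(Y_+)$. Its middle half misses $X_+$ once $cC_1>4$. The claim for $X_-$ follows by applying $\tau$.

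\emph{The linear model.} Since $|\ell_\pm|^2\le2$, the identity \eqref{toep} gives
\[
\|\one_{Y_\pm}\cB_1(1-\one_{X_\pm}(\hat\ell_\pm))\|^2\le2\ue^{-R_1^2/2}.
\]
The norm in \eqref{model} is therefore at most
\begin{equation}\label{model2}
\bigl\|\one_{X_-}(\widehat{\ell_-\circ A})\,\one_{X_+}(\hat\ell_+)\bigr\|+3\ue^{-R_1^2/4}.
\end{equation}
The form $\ell_+$ vanishes on $X^u(\rho_0)$ and is $\asymp1$ on $X^s(\rho_0)$. By \eqref{split}, the form $\ell_-\circ A$ is at least $c\,\ue^{\lambda_0t}$ on $X^u(\rho_0)$. The modulus $H$ of their Poisson bracket thus satisfies $H\ge c\,\ue^{\lambda_0t}$.

Set $h:=r_0^2/H$. A metaplectic transformation takes $\frac{r_0}H\hat\ell_+$ to the multiplication by $y$, and $\frac{r_0}H\widehat{\ell_-\circ A}$ to $\pm\ui h\partial_y$. The sets $\frac{r_0}HX_\pm$ and their reflections are $\nu_1$-porous on scales $h$ to $1$. By Theorem~\ref{thm:fup}, the first term in \eqref{model2} is at most $C(r_0^2\ue^{-\lambda_0t})^\beta$ for large $t$. Choosing $R_1$, $t$ and $L$ large, and then $\hbar$ small, proves \eqref{fup1}.

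Finally, consider the operator $P\Phi:=(\one_{Z_+}\Phi,\one_{Z_-}\tU^t\Phi)$. The diagonal blocks of $PP^*$ have norm at most one, and the off-diagonal blocks have norm at most $\varepsilon$. Hence $\|P\|^2\le1+\varepsilon$, which is \eqref{fup2}.
\end{proof}

\section{Powers of the open map}
\label{sec:powers}

\subsection{Decay after the Ehrenfest time}

\begin{proof}[Proof of Theorem~\ref{thm:powers}(i)]
We keep $\lambda<\lambda_I$ fixed and prove \eqref{decay} with an exponent that is arbitrarily close to $\lambda$. Let $\varepsilon>0$ be small. Choose $R$ such that the term $O(1/R)$ in \eqref{comm} has norm at most $\varepsilon$. Then choose $t$ as in Proposition~\ref{prop:fup}, and an integer $p\ge t/\varepsilon$. We shall show that $\tM^p$ is a strict contraction in a norm weighted by $\ue^{sg}$. From now on, implied constants may depend on $R$, $t$ and $p$.

Let $\delta>0$ be small, and consider a unit vector $\Phi$ with
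\begin{equation}\label{survive}
\|\tM^p\Phi\|^2\ge1-\delta^2 .
\end{equation}
Put $\Phi_j:=\tM^j\Phi$, so that $1-\delta^2\le\|\Phi_j\|^2\le1$ for $0\le j\le p$. Every contraction $P$ satisfies
\[
\|\Psi-P^*P\Psi\|^2\le\|\Psi\|^2-\|P\Psi\|^2 .
\]
We apply this to $P=\tM^k$, $\Psi=\Phi_j$, and to $P=\tilde\chi^{1/2}$, $\Psi=\tU\Phi_j$. The first relation in \eqref{comm} also gives $\|\one_\Omega\Phi_j\|\ge\|\Phi_{j+1}\|-O(\hbar^\infty)$. For $\hbar<\hbar_0(\delta)$, $0\le j<p$ and $j+k\le p$ we conclude that
\begin{equation}\label{approx}
(\tM^*)^k\Phi_{j+k}=\Phi_j+O(\delta),\quad\tU\Phi_j=\Phi_{j+1}+O(\delta),\quad\one_\Omega\Phi_j=\Phi_j+O(\delta).
\end{equation}

We expand $[g,\tM^p]=\sum_{j=0}^{p-1}\tM^{p-1-j}[g,\tM]\tM^j$. Proposition~\ref{prop:conj} and \eqref{approx} yield
\begin{equation}\label{expand}
\begin{split}
\re\langle\Phi_p,[g,\tM^p]\Phi\rangle
&=\sum_{j=0}^{p-1}\re\langle\Phi_{j+1},[g,\tM]\Phi_j\rangle+O(\delta)\\
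&\le\sum_{j=0}^{p-1}\Bigl(\re\langle\Phi_{j+1},[g,\tilde\chi]\Phi_{j+1}\rangle+\langle\Phi_j,b\,\Phi_j\rangle\Bigr)+p\varepsilon+O(\delta).
\end{split}
\end{equation}
The terms with $[g,\tilde\chi]$ vanish, as this operator is skew-adjoint. For the other terms we set $z_j^\pm:=\|\one_{Z_\pm}\Phi_j\|^2\le1$. By \eqref{b} and \eqref{approx},
\[
\langle\Phi_j,b\,\Phi_j\rangle\le-\lambda(2-z_j^+-z_j^-)+O(\delta).
\]
By \eqref{fup2} and \eqref{approx}, $z_j^++z_{j+t}^-\le1+\varepsilon+O(\delta)$ for $j+t<p$. Pairing the terms accordingly, we find
\[
\sum_{j=0}^{p-1}(2-z_j^+-z_j^-)\ge(p-t)(1-\varepsilon)-O(\delta).
\]
We now fix $\delta$ so small that the terms $O(\delta)$ add up to at most $p\varepsilon$. Then \eqref{survive} implies
\begin{equation}\label{mourre}
\re\langle\tM^p\Phi,[g,\tM^p]\Phi\rangle\le-p\lambda',\qquad\lambda':=\lambda(1-\varepsilon)^2-2\varepsilon .
\end{equation}

By \eqref{conjbound}, the operator $K(s):=\ue^{sg}\tM^p\ue^{-sg}$ is holomorphic and bounded on $|s|\le s_0$, uniformly in $\hbar$. Hence $K(s)=\tM^p+s[g,\tM^p]+O(s^2)$. For small $s>0$ and any unit vector $\Phi$ this gives
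\[
\|K(s)\Phi\|^2\le\begin{cases}1-2sp\lambda'+O(s^2)&\text{if \eqref{survive} holds},\\ 1-\delta^2+O(s)&\text{otherwise}.\end{cases}
\]
Given $0<\lambda''<\lambda'$, we can therefore fix $s>0$ such that $\|K(s)\|\le\ue^{-sp\lambda''}$ for all small $\hbar$. Removing the weight with \eqref{gbounds} and using Lemma~\ref{lem:line}, we arrive at
\[
\|M^n\|\le\|\tM^{p\lfloor n/p\rfloor}\|\le C\hbar^{-s}\,\|K(s)\|^{\lfloor n/p\rfloor}\le C\bigl(N\ue^{-\lambda''n}\bigr)^s .
\]
Since $\lambda''$ can be any positive number below $\lambda_I$, this proves \eqref{decay}. The bound on the eigenvalues follows by letting $n\to\infty$ at fixed $N$.
\end{proof}

\subsection{Long-lived states}

\begin{prop}\label{prop:packet}
Let $\lambda>\bar\lambda_I$. For large $N$ there exist an integer $T$ with $\lambda^{-1}\log N\le T\le C\log N$ and a unit vector $\psi_0\in\kz^N$ such that
\begin{equation}\label{packet}
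\Pi^\perp\psi_0=O(\hbar^\infty),\qquad\Pi U^j\psi_0=O(\hbar^\infty)\quad\text{uniformly for }1\le j\le T .
\end{equation}
\end{prop}
\begin{proof}
Choose an ergodic measure $\mu$ whose support is disjoint from $\overline{S_I}$ and whose exponent $\lambda_1:=\lambda(\mu)$ is less than $\lambda$. Take a point of $\supp\mu$ at which the Birkhoff averages of $\log\sigma^u$ converge to $\lambda_1$, and a short piece $\gamma$ of its stable leaf. The forward orbits of the points of $\gamma$ keep a positive distance from $S_I$.

Along $\gamma$ we have $\ud x_{-k}/\ud x\ge\ue^{\lambda_0k}$. The points of $\gamma$ whose backward orbit enters $S_I$ therefore form a non-empty open set, and those whose backward orbit meets $\partial S_I$ form a countable set. We pick a point in the first set but not in the second, and denote by $\rho_0$ the last point of its orbit in $S_I$. The points $\rho_j:=\kappa^j\rho_0$, $j\ge1$, keep a fixed positive distance from $S_I$. By \eqref{split} and the choice of $\gamma$,
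\begin{equation}\label{cocycle}
\|\ud\kappa^{j-i}(\rho_i)\|\le\ue^{\lambda_1|j-i|+o(n)}\qquad\text{for }0\le i,j\le2n .
\end{equation}

Let $n:=\lfloor(\frac12-3\varepsilon)\lambda_1^{-1}\log(1/\hbar)\rfloor$ and $T:=2n$, where $\varepsilon>0$ is so small that $T\ge\lambda^{-1}\log N$. Let $\mathcal O_n$ be the disc of radius $\hbar^{1/2-\varepsilon}$ around $\rho_n$. Moving away from $j=n$ in both directions, let $\mathcal O_{j\pm1}$ be the $\hbar^{1/2-\varepsilon}$-neighbourhood of $\kappa^{\pm1}\mathcal O_j$. We claim that, for $0\le j\le2n$,
\begin{equation}\label{tube}
|\rho-\rho_j|\le\hbar^{1/2-2\varepsilon}\ue^{\lambda_1|j-n|}\le\hbar^\varepsilon\qquad\text{for all }\rho\in\mathcal O_j .
\end{equation}
Indeed, for $j>n$ such a point is the end of a pseudo-orbit whose deviations $\eta_i$ from $\rho_i$ satisfy $|\eta_n|\le\hbar^{1/2-\varepsilon}$ and
\[
\eta_{i+1}=\ud\kappa(\rho_i)\eta_i+O\bigl(|\eta_i|^2+\hbar^{1/2-\varepsilon}\bigr).
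\]
If \eqref{tube} holds for $n\le i<j$, the error term is $O(\hbar^{1/2-\varepsilon}\ue^{\lambda_1(i-n)})$. By \eqref{cocycle} we then have $|\eta_j|\le Cn\,\ue^{o(n)}\hbar^{1/2-\varepsilon}\ue^{\lambda_1(j-n)}$, which implies \eqref{tube} for $j$. The case $j<n$ is identical.

Now define $\Phi_n:=\one_{\mathcal O_n}\cB e_{\rho_n}$ and, again moving away from $j=n$,
\[
\Phi_{j\pm1}:=\one_{\mathcal O_{j\pm1}}\cB\bU^{\pm1}\cB^*\Phi_j .
\]
These functions have $L^2$-norm at most one. By \eqref{kernelU}, the part removed by each cut-off is $O(\hbar^\infty)$ in $L^1$. Comparing a Riemann sum with a Gaussian integral shows that $\|\Sigma e_\rho\|=1+o(1)$, uniformly in $\rho$. Thus $\Sigma\cB^*$ is uniformly bounded from $L^1(\ud\rho/2\pi\hbar)$ to $\kz^N$. From \eqref{intertwine} and the unitarity of $U$ we obtain
\[
U^{j-n}\Sigma e_{\rho_n}=\Sigma\cB^*\Phi_j+O(\hbar^\infty)=\int_{\mathcal O_j}\Phi_j(\rho)\,\Sigma e_\rho\,\frac{\ud\rho}{2\pi\hbar}+O(\hbar^\infty).
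\]
By \eqref{tube} and the Gaussian decay of $e_\rho$, we have $\Pi^\perp\Sigma e_\rho=O(\hbar^\infty)$ for $\rho\in\mathcal O_0$, and $\Pi\Sigma e_\rho=O(\hbar^\infty)$ for $\rho\in\mathcal O_j$, $1\le j\le T$. Normalising $U^{-n}\Sigma e_{\rho_n}$ gives the desired vector $\psi_0$.
\end{proof}

By \eqref{packet}, $M^j\psi_0=U^j\psi_0+O(\hbar^\infty)$ for $j\le T$. This proves Theorem~\ref{thm:powers}(ii).

\section{The excitation gap}
\label{sec:gap}

We return to a general phase $\vartheta$, which affects neither \eqref{decay} nor \eqref{packet}. The constant $\pi/2$ in \eqref{conj} comes from the discrete Wirtinger inequality \cite{FTT}: for vectors $v_0,\dots,v_{T-1}$ in a Hilbert space, and $v_T=0$,
\begin{equation}\label{wirt}
\sum_{j=0}^{T-1}\|v_j-v_{j+1}\|^2\ge\omega_T^2\sum_{j=0}^{T-1}\|v_j\|^2,\qquad\omega_T:=2\sin\frac{\pi}{4T+2}.
\end{equation}
Equality holds for the scalars $c_j=\cos\frac{(2j+1)\pi}{4T+2}$, which form the positive eigenvector of the corresponding tridiagonal matrix. Our use of \eqref{wirt} for the lower bound follows the treatment of nilpotent contractions in \cite{HH}.

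\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $0<\lambda<\lambda_I$ and $T:=\lceil\lambda^{-1}\log N\rceil$. Applying Theorem~\ref{thm:powers}(i) with an exponent between $\lambda$ and $\lambda_I$ gives $\|M^T\|=O(N^{-c})$. For every $f\in\kz^N$,
\begin{equation}\label{flux}
\sum_{j=0}^{T-1}\|\Pi UM^jf\|^2=\|f\|^2-\|M^Tf\|^2 .
\end{equation}
Let $u$ be a unit vector and $v_j:=\Pi UM^ju$, so that $v_T=O(N^{-c})$. Taking $f=u$ in \eqref{flux} gives $\sum_{j<T}\|v_j\|^2=1-O(N^{-2c})$. Taking $f=(1-M)u$, and using \eqref{wirt} with $v_T$ replaced by zero, gives
\begin{equation}\label{lower}
\|(1-M)u\|\ge\Bigl(\sum_{j=0}^{T-1}\|v_j-v_{j+1}\|^2\Bigr)^{1/2}\ge\omega_T-O(N^{-c})=\frac{\pi\lambda}{2\log N}\bigl(1+o(1)\bigr).
\end{equation}
By Lemma~\ref{lem:var} this proves the lower bound in \eqref{gapbounds}.

Now let $\lambda>\bar\lambda_I$, take $T$ and $\psi_0$ from Proposition~\ref{prop:packet}, and put $\psi_j:=U^j\psi_0$. For $0\le i<j\le T$ we have $\langle\psi_i,\psi_j\rangle=\langle\psi_0,\psi_{j-i}\rangle=O(\hbar^\infty)$ by \eqref{packet}. The vector $u:=\sum_{j=0}^{T-1}c_j\psi_j$ satisfies
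\[
\Pi Uu=O(\hbar^\infty),\qquad\Pi^\perp(1-U)u=\sum_{j=1}^T(c_j-c_{j-1})\psi_j+O(\hbar^\infty).
\]
Hence $q_+(u)=(\omega_T^2+O(\hbar^\infty))\|u\|^2$, and Lemma~\ref{lem:var} yields
\begin{equation}\label{upper}
\min_{\|u\|=1}\|(1-M)u\|\le2\sin\frac{E_N}2\le\omega_T+O(\hbar^\infty)\le\frac{\pi\lambda}{2\log N}\bigl(1+o(1)\bigr).
\end{equation}
This proves the upper bound in \eqref{gapbounds}. For a regular contact, \eqref{lower} and \eqref{upper} give \eqref{gaplaw} with $z=1$. All estimates are uniform in $\vartheta$, and any other $z$ on the unit circle can be absorbed into this phase.
\end{proof}

\section{Examples}
\label{sec:ex}

For $V=0$ the map $\kappa$ is a cat map, and all invariant measures have the exponent $\arcosh(m/2)$. A contact is then regular as soon as one orbit keeps a positive distance from it. Theorem~\ref{thm:gap} gives
\begin{equation}
E_N\sim\frac{\pi\arcosh(m/2)}{2\log N}.
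\end{equation}
This holds along all admissible $N$ and for all Fermi levels, although the spectrum of the closed cat map depends strongly on the arithmetic of $N$.

As a non-linear example we take $V(x)=\frac{K}{4\pi^2}\cos2\pi x$ with $0<K<m-2$, so that $W''(x)=m-K\cos2\pi x$. The origin is a fixed point with the exponent $\lambda_0=\arcosh\frac{m-K}2$, which is the minimum of $\log\sigma^u$. Every contact with $0\notin\overline I$ is therefore regular, and
\begin{equation}\label{nonlin}
E_N\sim\frac{\pi}{2\log N}\arcosh\frac{m-K}2 .
\end{equation}
To leading order the gap does not depend on the width of such a contact.

On the other hand, $\sigma^u\circ\kappa\ge W''(\xi)-1$. The Lyapunov exponent of the Lebesgue measure is thus at least
\[
\int_0^1\log\bigl(1+K(1-\cos2\pi x)\bigr)\,\ud x ,
\]
which stays bounded away from zero as $K\to m-2$, while $\lambda_0\to0$. Inserting the mean Lyapunov exponent into \eqref{conj} can hence overestimate the gap by an arbitrarily large factor.

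\appendix
\section{A weighted estimate for the sharp contact}
\label{app}

At an edge of the contact, $\chi$ acts on the momentum variable like a Hilbert transform, and its kernel decays only like $|\xi-\xi'|^{-1}$ between the scales $\sh$ and $1$. The following estimate is analogous to the boundedness of the Hilbert transform for Muckenhoupt weights \cite{HMW}. As we only need small powers of the weight, Schur's test suffices.

\begin{prop}\label{prop:edge}
Let $s_0:=\alpha_0/6$, with $\alpha_0$ as in Lemma~\ref{lem:w}. There exists $C$, independent of $R$ and $\hbar$, such that $\|\ue^{sg}\tilde\chi\ue^{-sg}\|\le C$ for all complex $|s|\le s_0$.
\end{prop}
\begin{proof}
The kernel of $\tilde\chi$ satisfies
\[
|\langle e_\rho,\chi e_{\rho'}\rangle|=\ue^{-(x-x')^2/4\hbar}\,\Bigl|\int_\rz\chi(y)G(y)\,\ue^{\ui y(\xi'-\xi)/\hbar}\,\ud y\Bigr|,
\]
where $G(y)=(\pi\hbar)^{-1/2}\ue^{-(y-(x+x')/2)^2/\hbar}$. The function $\chi$ has at most two ramps per period, each of width $1/N$. Hence $\chi G$ and its first two distributional derivatives have total variation $O(1)$, $O(\hbar^{-1/2})$ and $O(\hbar^{-3/2})$, respectively, as measures. Integrating by parts up to two times gives
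\begin{equation}\label{kernelchi}
|\langle e_\rho,\chi e_{\rho'}\rangle|\le Ck(\rho,\rho'),\qquad
k(\rho,\rho'):=\frac{\sh\;\ue^{-(x-x')^2/4\hbar}}{(\sh+|\xi-\xi'|)(1+|\xi-\xi'|)} .
\end{equation}

Put $\beta:=2s_0$ and $\alpha:=4s_0$. By \eqref{g} and the inequality $|\ue^{z_1+z_2}-1|\le(\ue^{2|z_1|}-1)+(\ue^{2|z_2|}-1)$, the kernel of $\ue^{sg}\tilde\chi\ue^{-sg}-\tilde\chi$ is dominated by a constant times the sum of the two symmetric kernels
\[
k(\rho,\rho')\bigl(\ue^{\beta|\log(d_\pm(\rho)/d_\pm(\rho'))|}-1\bigr).
\]
Fix a sign, and write $d=d_\pm(\rho)$ and $d'=d_\pm(\rho')$. By Schur's test with the function $d_\pm^{-\alpha}$, it suffices to show that
\begin{equation}\label{schur}
\frac1\hbar\int_{\rz^2}k(\rho,\rho')\bigl(\ue^{\beta|\log(d/d')|}-1\bigr)\Bigl(\frac d{d'}\Bigr)^\alpha\ud\rho'\le C .
\end{equation}

Choose $c_0\in(0,1]$ such that $1/(2c_0)$ is a Lipschitz constant for $w_\pm$. In the region $|\rho-\rho'|\le c_0d$ we have $d'\asymp d$, and the integrand is at most
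\[
C\,k(\rho,\rho')\,\frac{|\rho-\rho'|}{d}\le\frac{C\sh}{d}\,\ue^{-(x-x')^2/8\hbar}.
\]
Since $|\xi-\xi'|\le d$, this region contributes $O(1)$ to \eqref{schur}.

In the region $|\rho-\rho'|>c_0d$ we use
\[
\sh+|\rho-\rho'|\le\bigl(\sh+|\xi-\xi'|\bigr)\bigl(1+|x-x'|/\sh\bigr).
\]
The integrand is then at most the sum over $\gamma\in\{\alpha-\beta,\alpha+\beta\}\subset(0,\alpha_0]$ of
\[
\frac{C\sh\;\ue^{-(x-x')^2/8\hbar}}{(d+|\xi-\xi'|)(1+|\xi-\xi'|)}\Bigl(\frac d{w_\pm(\rho')}\Bigr)^{\gamma}.
\]
For fixed $x'$ we split the integral over $\xi'$ into the part $|\xi-\xi'|\le d$ and the dyadic shells $|\xi-\xi'|\asymp r_j:=2^jd$. By Lemma~\ref{lem:w}(iii) and periodicity, the mean of $w_\pm^{-\gamma}$ over a vertical segment of length $2r_j$ is at most $C\min\{r_j,1\}^{-\gamma}$. The integral over $\xi'$ is therefore at most $C\sh\,\ue^{-(x-x')^2/8\hbar}$ times
\[
\sum_{j\ge0}\frac1{1+r_j}\Bigl(\frac d{\min\{r_j,1\}}\Bigr)^\gamma\le\sum_{j\ge0}2^{-j\gamma}\le C .
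\]
Integration over $x'$ completes the proof of \eqref{schur}.
\end{proof}

\end{document}
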